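\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Misidentification Rates for the min-CuSum and\\ Asymptotically Optimal Sequential Change Diagnosis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In sequential change diagnosis, a change in the distribution of independent observations must be detected quickly and identified among finitely many alternatives. The min-CuSum stops when the CuSum statistic of some alternative reaches a threshold $b$. Its conditional probability of misidentification, maximized over the change point, is shown to equal $e^{-\kappa b+o(b)}$ for an explicit exponent $\kappa\in[0,1]$, assuming only that the Kullback-Leibler divergences are positive and finite. Under a moment condition this probability is determined up to constant factors: its order is $b^{\omega}e^{-\kappa b}$ with $\omega\in\{-1/2,0,1/2,1\}$. The smallest Lorden delay compatible with given bounds on the false alarm rate and the worst-case misidentification probability is then found to first order, as the two bounds vanish at arbitrary rates, and is attained by a new recursive procedure. When $\kappa>0$, a necessary and sufficient condition is given for the min-CuSum to attain it too. The condition always holds in the single-fault multichannel and two-sided problems.
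\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a monitored system can fail in several ways, an alarm should say which failure has occurred. This is the problem of \textit{sequential change diagnosis}. If there is only one post-change distribution, Page's CuSum \cite{page} minimizes Lorden's worst-case delay \cite{lorden} subject to a false alarm constraint \cite{moustakides}. If there are finitely many, one can run a CuSum for each, stop when the first of them signals, and report the one that signaled. This rule, the \textit{min-CuSum}, is first-order optimal for detection \cite{lorden}. Its decision was studied in \cite{khan,han} for a change at time zero.

Procedures designed for diagnosis include the Generalized CuSum \cite{nik95}, window-limited rules \cite{lai00}, the Matrix CuSum \cite{oskiper}, the Vector CuSum \cite{nik00} and the Adaptive Matrix CuSum \cite{wf24}; see \cite{pts} for dependent data. Their main difficulty is that pre-change data can bias the decision. Nikiforov \cite{nik00,nik03} therefore proposed to control the conditional probability of misidentification, given no false alarm, uniformly in the change point. Warner and Fellouris \cite{wf24} pointed out that the argument in \cite{nik00} covers only a certain family of change points. They posed the problem of minimizing Lorden's delay with the error controlled on as large a set of change points as possible.

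The closest work to ours is a second paper by the same authors \cite{wf23}. Its main theorem bounds the probability that the min-CuSum with threshold $b$ reports $g_i$ when the density has changed from $f$ to $g_j$. The bound is exponential in $b$ if $g_j$ is closer to $f$ than to $g_i$, and of order $1/b$ in the case of a tie. The remaining case is not covered. The theorem assumes a tail bound for the CuSum statistics conditioned on no false alarm. This bound is verified in \cite{wf23} for independent channels with a single fault, using \cite{ps}, and is left open in the two-sided problem. For a single fault, the min-CuSum is deduced to be asymptotically optimal if the false alarm rate vanishes sufficiently faster than the misidentification probability.

Our first contribution is to determine the worst-case misidentification probability of the min-CuSum. The tail condition of \cite{wf23} can fail, but it always holds up to a factor $1+O(be^{-b})$ (Theorem~\ref{thm:tail}). From this we obtain the exact exponential rate in every model, whatever the relative position of the densities (Theorem~\ref{thm:exp}). Under a moment condition we also obtain the exact power of $b$ (Theorem~\ref{thm:order}).

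Our second contribution is a first-order solution of the problem posed in \cite{wf24}, with the error controlled at all change points and no relation imposed between the two error levels (Theorem~\ref{thm:opt}). The optimal procedure is a recursive variant of the Adaptive Matrix CuSum. We also characterize when the min-CuSum itself is optimal (Corollary~\ref{cor:opt}).

Section~\ref{sec:problem} states the problem. Section~\ref{sec:cusum} reviews the min-CuSum and defines the exponents. Section~\ref{sec:main} contains the results, Section~\ref{sec:gauss} evaluates them in Gaussian models, and Section~\ref{sec:concl} concludes. The theorems are proved in the appendixes.

We write $x\wedge y$ and $x\vee y$ for the minimum and maximum, and $x^+=x\vee0$. The notation $u\sim v$ means $u/v\to1$, and $u\asymp v$ means that $u/v$ is eventually bounded away from $0$ and $\infty$. The letters $c,C$ denote positive constants that may change from line to line and depend on neither the threshold nor the change point.

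\section{Problem Statement}\label{sec:problem}

We use the formulation of \cite{wf23}. The observations $X_1,X_2,\ldots$ are independent, take values in a Polish space $\bS$, and generate the filtration $(\cF_n)$. With respect to a $\sigma$-finite measure $\lambda$, they have density $f$ up to and including time $\nu\ge0$, and one of the densities $g_i$, $i\in\cI$, afterwards. Here $2\le K\equiv|\cI|<\infty$. Our only standing assumption is that
\[
I_i\equiv\int g_i\log\frac{g_i}{f}\,d\lambda\in(0,\infty),\qquad
I_{ij}\equiv\int g_i\log\frac{g_i}{g_j}\,d\lambda\in(0,\infty),\qquad i\ne j.
\]
Up to null sets, the $g_i$ then have a common support $\bS_+$, on which $f>0$. We write $\Pro_{\nu,i}$ for the law of the data under a change to $g_i$ at time $\nu$, $\Pro_i$ for $\Pro_{0,i}$, and $\Pro_\infty$ for the law under no change.

A procedure is a pair $(T,D)$ of a stopping time $T\ge 1$ and an $\cF_T$-measurable decision $D\in\cI$. It belongs to $\cC(\alpha,\beta)$ if
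\[
\Exp_\infty[T]\ge1/\alpha\qquad\text{and}\qquad
\Pro_{\nu,j}(D\ne j,\,T>\nu)\le\beta\,\Pro_{\nu,j}(T>\nu)\quad\text{for all }\nu\ge0,\ j\in\cI.
\]
Its delay under $g_i$ is measured by Lorden's criterion,
\[
\cJ_i[T]\equiv\sup_{\nu\ge0}\esssup\Exp_{\nu,i}[(T-\nu)^+\mid\cF_\nu].
\]
The goal is to attain $\inf_{\cC(\alpha,\beta)}\cJ_i$ to first order as $\alpha,\beta\to0$, for all $i$ at once.

\subsection{The Multichannel Setup}
Each observation has $d\ge2$ independent coordinates. Coordinate $k$ has density $p_k$, which becomes $q_k$ if the change affects it, and both divergences between $p_k$ and $q_k$ are positive and finite. In the \textit{single-fault} problem, $\cI=\{1,\ldots,d\}$ indexes the one affected coordinate. In the \textit{concurrent-fault} problem, $\cI$ consists of all non-empty sets of coordinates.

\subsection{The Two-Sided Setup}
Let $f_\gamma(s)=f_0(s)e^{\gamma s-\varphi(\gamma)}$ be a non-degenerate exponential family on $\bR$. For $\gamma_1<\gamma_0<\gamma_2$ in the interior of its parameter space, we take $f=f_{\gamma_0}$, $g_1=f_{\gamma_1}$ and $g_2=f_{\gamma_2}$.

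\section{The min-CuSum Algorithm}\label{sec:cusum}

\subsection{Definition and Known Bounds}
Let $\ell_i=\log(g_i/f)$, which equals $-\infty$ off $\bS_+$, and let $\ell_{ij}=\ell_i-\ell_j$ on $\bS_+$. Set
\[
Z_i(m,n)\equiv\sum_{t=m+1}^n\ell_i(X_t),\qquad Z_i(n)\equiv Z_i(0,n),
\]
and define $Z_{ij}$ from $\ell_{ij}$ in the same way. We call $Z_i(m,n)$ a \textit{window sum}. The CuSum statistic for $g_i$ is
\[
Y_i(n)\equiv\max_{0\le m\le n}Z_i(m,n)=\big(Y_i(n-1)+\ell_i(X_n)\big)^+,\qquad Y_i(0)=0.
\]
Given $b>0$, let $\sigma_i=\inf\{n:Y_i(n)\ge b\}$. The min-CuSum stops at $\sigma=\min_i\sigma_i$ and reports an index $\widehat\sigma$ that maximizes $Y_i(\sigma)$, with ties broken in any way. It is classical \cite{lorden} that
\begin{equation}\label{eq:lorden}
\cJ_i[\sigma]=\Exp_i[\sigma]\sim\Exp_i[\sigma_i]\sim\frac{b}{I_i}\quad(b\to\infty),\qquad
\inf_{\Exp_\infty[T]\ge1/\alpha}\cJ_i[T]\sim\frac{|\log\alpha|}{I_i}\quad(\alpha\to0).
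\end{equation}
We study the worst-case error probabilities
\[
\cE_{ij}(b)\equiv\sup_{\nu\ge0}\Pro_{\nu,j}(\widehat\sigma=i\mid\sigma>\nu),\qquad
\cE_j(b)\equiv\sup_{\nu\ge0}\Pro_{\nu,j}(\widehat\sigma\ne j\mid\sigma>\nu).
\]

Theorem 1 of \cite{wf23} concerns change points for which
\begin{equation}\label{eq:cond}
\Pro_\infty(Y_i(\nu)\ge z\mid\sigma>\nu)\le e^{-z}\quad\text{for all }z\ge0.
\end{equation}
Under a second-moment assumption, it bounds $\Pro_{\nu,j}(\widehat\sigma=i\mid\sigma>\nu)$ by $1+o(1)$ times
\begin{equation}\label{eq:old}
\frac{r}{r-1}\,e^{-b}\ \text{ if }r>1,\qquad
\Big(r+\frac1{I_j}\Big)be^{-rb}\ \text{ if }r\le1,\qquad
\frac Cb\ \text{ if }I_j=I_{ji}.
\end{equation}
In the first two cases $I_j<I_{ji}$, and $r$ is a positive root of $\Exp_j[e^{r\ell_i}]=1$. In the third, $\Exp_j[e^{\theta\ell_i}]$ is assumed finite for $\theta$ near zero.

Condition \eqref{eq:cond} can fail, even in the two-sided setup. Given $b$, let $f,g_1,g_2$ be Bernoulli with success probabilities $p,p/2,1/2$. Choose $p\le e^{-b}/2$ so small that $a\equiv\log\frac{1-p/2}{1-p}<b$. One success triggers an alarm. Hence, if $0<\nu a<b$, then $Y_1(\nu)=\nu a$ on $\{\sigma>\nu\}$, and the left side of \eqref{eq:cond} equals $1$ at $z=\nu a$.

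\subsection{The Misidentification Exponents}
To win, a wrong statistic $Y_i$ must reach $b$ while $Y_j$ stays behind. It can do so through a head start gained before the change, through atypical data after the change, or through both. We will see that the cost of the cheapest combination is given by
\begin{align}
\Psi_{ij}(x,y)&\equiv\int_{\bS_+}g_i^{\,x}\,g_j^{\,y}\,f^{1-x-y}\,d\lambda,\notag\\
\kappa_{ij}&\equiv\max\{x+y-1:\ 0\le x,y\le1,\ \Psi_{ij}(x,y)\le1\}.\label{eq:kappa}
\end{align}
The maximum exists by Fatou's lemma, and $\kappa_{ij}=\kappa_{ji}$. The root $r$ in \eqref{eq:old} corresponds to the choice $y=1$, which ignores the requirement that $Y_j$ stay behind. We set
\[
\rho_{ij}\equiv\Psi_{ij}(1,1)=\int_{\bS_+}\frac{g_ig_j}{f}\,d\lambda,\qquad \kappa_{\min}\equiv\min_{i\ne j}\kappa_{ij}.
\]

For the particular decision $i$ to be made, $Y_i$ must beat all other statistics. Let $j\in\cK\subseteq\cI\setminus\{i\}$. For $\theta\ge0$ and $u\in[0,\infty)^{\cK}$, let $\xi_{\theta,u}$ equal $\theta\ell_i-\sum_{k\in\cK}u_k\ell_k$ on $\bS_+$ and $-\infty$ elsewhere. Define
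\begin{equation}\label{eq:kappaK}
\kappa_{ij}(\cK)\equiv\sup\Big\{\theta-\sum_{k\in\cK}(u_k\vee v_k):\ \Exp_\infty[e^{\xi_{\theta,u}}]\le1,\ \Exp_j[e^{\xi_{\theta,v}}]\le1\Big\},
\end{equation}
where $\theta,u,v$ are non-negative, and set $\kappa^*_{ij}\equiv\kappa_{ij}(\cI\setminus\{i\})$.

\begin{lemma}\label{lem:kappa}
For all $i\ne j$:
\begin{itemize}
\item[(i)] $0\le\kappa_{ij}=\kappa_{ij}(\{j\})\le\kappa^*_{ij}\le1$.
\item[(ii)] $\kappa_{ij}=1$ if and only if $\rho_{ij}\le1$.
\item[(iii)] $\kappa_{ij}>0$ if and only if $\Psi_{ij}(x,y)<\infty$ for some $x,y\ge0$ with $x+y>1$.
\item[(iv)] $\kappa_{ij}\le I_{ij}/I_i$, and the inequality is strict if $\kappa_{ij}<1$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}Appendix~\ref{app:kappa}.\end{IEEEproof}

\section{Main Results}\label{sec:main}

We begin with a substitute for \eqref{eq:cond}. It applies to any procedure that can stop only when some CuSum statistic is at least $b$, and so to the whole family considered in \cite{wf24}.

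\begin{theorem}\label{thm:tail}
There are a constant $b_0$ and a function $\eps_b=O(be^{-b})$, depending only on the densities, with the following property. Let $b\ge b_0$, and let $T$ be a stopping time with $\max_kY_k(T)\ge b$ on $\{T<\infty\}$. Then, for all $\nu\ge0$, $i\in\cI$ and $z\le b$,
\begin{align}
\Pro_\infty(T=\nu+1\mid T>\nu)&\le2Ke^{-b},\label{eq:hazard}\\
\Pro_\infty(Y_i(\nu)\ge z\mid T>\nu)&\le(1+\eps_b)e^{-z}.\label{eq:tail}
\end{align}
\end{theorem}
\begin{IEEEproof}Appendix~\ref{app:tail}.\end{IEEEproof}

In particular, $\Exp_\infty[T]\ge e^b/(2K)$. For $T=\sigma$, \eqref{eq:tail} holds for all real $z$. The next theorem is our main result, and it needs only the standing assumption.

\begin{theorem}\label{thm:exp}
Let $i\ne j$.
\begin{itemize}
\item[(i)] For $b\ge b_0$ and every $\kappa\in[0,\kappa^*_{ij}]$, in particular for $\kappa=\kappa_{ij}$,
\begin{equation}\label{eq:upper}
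\cE_{ij}(b)\le\big[(1+\eps_b)(1+\kappa b)+\Exp_j[\sigma_j]\big]e^{-\kappa b}
=\Big(\kappa+\frac1{I_j}+o(1)\Big)be^{-\kappa b}.
\end{equation}
\item[(ii)] The exponents are exact:
\[
\lim_{b\to\infty}\frac{-\log\cE_{ij}(b)}{b}=\kappa^*_{ij},\qquad
\lim_{b\to\infty}\frac{-\log\cE_j(b)}{b}=\min_{i\ne j}\kappa_{ij}.
\]
\end{itemize}
\end{theorem}
\begin{IEEEproof}Appendix~\ref{app:exp}.\end{IEEEproof}

Since $\Exp_j[e^{\theta\ell_i}]=\Psi_{ij}(\theta,1)$, we have $\kappa_{ij}\ge r\wedge1$ whenever the root $r$ exists. Thus \eqref{eq:upper} contains the second bound in \eqref{eq:old}, now for all change points. By Lemma~\ref{lem:kappa}(iii), the third bound in \eqref{eq:old} improves from $1/b$ to an exponential one. The decay is also exponential when $I_j>I_{ji}$, provided that $\Exp_j[e^{\theta\ell_i}]<\infty$ for some $\theta>0$.

We next determine the power of $b$. Call the pair $(i,j)$ \textit{regular} if one of the following holds:
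\begin{itemize}
\item[(R1)] $\rho_{ij}\le1$ and $\int_{\bS_+}(|\ell_i|+|\ell_j|)\,g_ig_j/f\,d\lambda<\infty$. In this case we set $(x,y)=(1,1)$.
\item[(R2)] $0<\kappa_{ij}<1$ and $\Psi_{ij}$ is finite in a neighborhood of a maximizer $(x,y)$ in \eqref{eq:kappa}.
\end{itemize}
Unless $\rho_{ij}<1$, we have $\Psi_{ij}(x,y)=1$, so $g_i^xg_j^yf^{1-x-y}$ is a probability density on $\bS_+$. Let $Q$ be the law of iid observations from it, and let $\mu_i=\Exp_Q[\ell_i]$ and $\mu_j=\Exp_Q[\ell_j]$. Define
\[
\omega_{ij}\equiv\begin{cases}
0,&x=y=1,\ \rho_{ij}<1,\\
1,&x=y=1,\ \rho_{ij}=1,\\
0,&y<1=x,\\
1,&x<1=y,\ \mu_i>\mu_j,\\
1/2,&x<1=y,\ \mu_i=\mu_j,\\
-1/2,&x<1,\ y<1.
\end{cases}
\]
These cases are exhaustive, by Lemma~\ref{lem:kkt} in Appendix~\ref{app:order}.

\begin{theorem}\label{thm:order}
If $(i,j)$ is regular, then for all large $b$,
\[
\cE_{ij}(b)\le C\,b^{\omega_{ij}}e^{-\kappa_{ij}b}\qquad\text{and}\qquad
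\cE_j(b)\ge c\,b^{\omega_{ij}}e^{-\kappa_{ij}b}.
\]
Consequently, let $\cI_j$ be the set of $i\neq j$ that minimize $\kappa_{ij}$. If $(i,j)$ is regular for every $i\in\cI_j$, then
\[
\cE_j(b)\asymp\max_{i\in\cI_j}\,b^{\omega_{ij}}e^{-\kappa_{ij}b}.
\]
\end{theorem}
\begin{IEEEproof}Appendix~\ref{app:order}.\end{IEEEproof}

The proof also gives the first bound in \eqref{eq:old} for all change points; see \eqref{eq:rholess}.

\subsection{The Single-Fault and Two-Sided Setups}

\begin{corollary}\label{cor:setups}
In the single-fault problem $\cE_j(b)\asymp be^{-b}$, and in the two-sided problem $\cE_j(b)\asymp e^{-b}$, for every $j$. In both, $\kappa_{\min}=1$.
\end{corollary}
\begin{IEEEproof}
For a single fault, $g_ig_j/f$ is the density under which coordinates $i$ and $j$ have both changed. So $\rho_{ij}=1$, and (R1) holds because the divergences are finite. In the two-sided problem, let $\gamma'=\gamma_1+\gamma_2-\gamma_0\in(\gamma_1,\gamma_2)$. Then $g_1g_2/f=\rho_{12}f_{\gamma'}$, where
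\[
\log\rho_{12}=\varphi(\gamma')+\varphi(\gamma_0)-\varphi(\gamma_1)-\varphi(\gamma_2)<0
\]
by strict convexity. As $f_{\gamma'}$ has a finite mean, (R1) holds. Now apply Theorem~\ref{thm:order}.
\end{IEEEproof}

\subsection{The Optimal Delay}
For $i\ne j$, set $W_{ij}(0)=0$ and
\begin{equation}\label{eq:W}
W_{ij}(n)\equiv Y_i(n)\wedge\big(W_{ij}(n-1)+\ell_{ij}(X_n)\big)^+,
\end{equation}
with $W_{ij}(n)=0$ if $X_n\notin\bS_+$. Given $0<h\le b$, the \textit{capped Matrix CuSum} stops at $\tau\equiv\min_i\tau_i$, where
\[
\tau_i\equiv\inf\Big\{n:\ Y_i(n)\ge b,\ \min_{j\ne i}W_{ij}(n)\ge h\Big\},
\]
and reports an index $\widehat\tau$ that attains the minimum.

Without the cap $Y_i(n)$, \eqref{eq:W} is the Matrix CuSum statistic of \cite{oskiper}. The idea of using $Y_i$ to keep pre-change data out of that statistic is from \cite{wf24}, where it is reset whenever $Y_i$ vanishes. Two CuSum statistics are also combined in \cite{chen}, under a run-length constraint. The advantage of a cap is that $W_{ij}(\nu)$ inherits the tail bound \eqref{eq:tail}.

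\begin{theorem}\label{thm:opt}
Let $\bar I_i\equiv I_i\wedge\min_{j\ne i}I_{ij}$, and set
\[
h=|\log\beta|+2\log|\log(\alpha\beta)|,\qquad b=h\vee\log(2K/\alpha).
\]
Then $(\tau,\widehat\tau)\in\cC(\alpha,\beta)$ for all small $\alpha,\beta$. As $\alpha,\beta\to0$ at arbitrary rates, for every $i\in\cI$,
\begin{equation}\label{eq:opt}
\cJ_i[\tau]\sim\inf_{(T,D)\in\cC(\alpha,\beta)}\cJ_i[T]\sim\frac{|\log\alpha|}{I_i}\vee\frac{|\log\beta|}{\bar I_i}.
\end{equation}
\end{theorem}
\begin{IEEEproof}Appendix~\ref{app:opt}.\end{IEEEproof}

Lower bounds of the forms $|\log\alpha|/I_i$ and $|\log\beta|/I_{ij}$ are classical \cite{lorden,nik03}. The further bound $|\log\beta|/I_i$ in \eqref{eq:opt} arises because an alarm for $g_i$ is a misidentification if a change to $g_j$ occurred one step earlier. A similar minimum of divergences appears in the Bayesian analysis of \cite{dpy}.

\begin{corollary}\label{cor:opt}
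Suppose $\kappa_{\min}>0$, and let $\alpha,\beta\to0$. Over the thresholds for which the min-CuSum belongs to $\cC(\alpha,\beta)$,
\begin{equation}\label{eq:best}
\inf_b\cJ_i[\sigma]\sim\frac1{I_i}\Big(|\log\alpha|\vee\frac{|\log\beta|}{\kappa_{\min}}\Big),
\end{equation}
and one choice of threshold achieves this for all $i$. For any $i$, the min-CuSum attains \eqref{eq:opt} if and only if
\[
\kappa_{\min}=1\qquad\text{or}\qquad\limsup\frac{|\log\beta|}{|\log\alpha|}\le\kappa_{\min}.
\]
In particular, it does so at arbitrary rates in the single-fault and two-sided problems.
\end{corollary}
\begin{IEEEproof}
By Theorems~\ref{thm:tail} and~\ref{thm:exp}, for each $\eps>0$ the threshold $(1+\eps)(|\log\alpha|\vee|\log\beta|/\kappa_{\min})$ is eventually admissible. Conversely, \eqref{eq:lorden} shows that admissible thresholds satisfy $b\ge(1-o(1))|\log\alpha|\to\infty$. Theorem~\ref{thm:exp}(ii) then gives $|\log\beta|\le(\kappa_{\min}+o(1))b$. This proves \eqref{eq:best}.

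By Lemma~\ref{lem:kappa}(iv), $\bar I_i/I_i=1$ if $\kappa_{\min}=1$, and $\bar I_i/I_i>\kappa_{\min}$ otherwise. Comparing \eqref{eq:best} with \eqref{eq:opt} gives the criterion.
\end{IEEEproof}

\section{Gaussian Examples}\label{sec:gauss}

Let $f$ and $g_k$ be Gaussian with identity covariance and means $0$ and $m_k$. Every pair is regular, and $\Psi_{ij}(x,y)\le1$ if and only if
\begin{equation}\label{eq:gauss}
2xy\,\langle m_i,m_j\rangle\le x(1-x)|m_i|^2+y(1-y)|m_j|^2.
\end{equation}

\subsection{Two Shifts in the Same Direction}
Let $K=2$, let $m_i,m_j$ be distinct positive numbers, and put $t=m_i/m_j$. For $1/3\le t\le3$, the maximizer in \eqref{eq:kappa} is $x=(1+t)/(4t)$, $y=(1+t)/4$. It is $(1-2/t,1)$ for $t>3$ and $(1,1-2t)$ for $t<1/3$. Hence
\[
\cE_j(b)\asymp\begin{cases}
e^{-(1-2t)b},&t\le1/3,\\
b^{-1/2}e^{-(t-1)^2b/(4t)},&1/3<t<3,\\
b^{1/2}e^{-b/3},&t=3,\\
b\,e^{-(1-2/t)b},&t>3.
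\end{cases}
\]
All four powers of $b$ occur. In comparison, \eqref{eq:old} gives nothing for $t<2$, gives $1/b$ for $t=2$, and gives the strictly smaller exponent $r=1-2/t$ for $2<t<3$.

\subsection{Concurrent Faults}
Let $p_k=\cN(0,1)$ and $q_k=\cN(1,1)$. With $s=x+y$, \eqref{eq:gauss} becomes
\[
|i\cap j|\,s(s-1)\le|i\setminus j|\,x(1-x)+|j\setminus i|\,y(1-y).
\]
Consider the case simulated in \cite{wf23}, where $d=3$ and $j=\{1,2\}$. For $i=\{3\}$, $\{1,3\}$, $\{2\}$ and $\{1,2,3\}$, the exponents $\kappa_{ij}$ are respectively
\[
1,\qquad\tfrac13,\qquad\tfrac12(\sqrt2-1),\qquad\tfrac12(\sqrt{3/2}-1).
\]
The last is the smallest, and $\cE_j(b)\asymp b^{-1/2}\exp\{-\tfrac12(\sqrt{3/2}-1)b\}$.

For general $d$, by symmetry we may assume $i\setminus j\neq\emptyset$. Taking $x=1/2$ shows that the root $s>1$ of $(d-1)s(s-1)=1/4$ is feasible. It is optimal when $|i|=d$ and $|j|=d-1$. Therefore $\kappa_{\min}=\frac12(\sqrt{d/(d-1)}-1)$, which is of order $1/d$.

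\section{Conclusion}\label{sec:concl}
We have found the exponential rate of the worst-case misidentification probability of the min-CuSum in every model, and its order in every regular model. We have also solved the worst-case diagnosis problem to first order. The min-CuSum is optimal for all rates of $\alpha$ and $\beta$ when the likelihood ratios satisfy $\int g_ig_j/f\,d\lambda\le1$ for all $i\neq j$. Otherwise it can lose a constant factor in the delay, which the capped Matrix CuSum recovers. We have not identified the multiplicative constants in Theorem~\ref{thm:order}, the order for irregular pairs, or the second-order term in \eqref{eq:opt}.

\appendices

\section{Proof of Theorem~\ref{thm:tail}}\label{app:tail}

We repeatedly use Ville's inequality: if a random walk has steps $\xi$ with $\Exp[e^\xi]\le1$, then its supremum is at least $z$ with probability at most $e^{-z}$. The same bound applies to sums taken backwards from a fixed time.

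Let $c_0=\min_k(-\log\int\sqrt{fg_k}\,d\lambda)>0$. By Markov's inequality, $\Pro_\infty(Z_k(t)>0)\le e^{-c_0t}$. Set $\eta=4Ke^{-b}$, and let $N$ be the least positive integer with
\[
K\sum_{t>N}e^{-c_0t/2}\le e^{-2b}.
\]
Then $N=O(b)$. Choose $b_0$ so that $\eta\le1\wedge(c_0/2)$ and $e^{\eta N}\le3/2$ for $b\ge b_0$. Define $1+\eps_b=e^{\eta N}+e^{-b}$.

Let $s_n=\Pro_\infty(T>n)$. We prove by induction that $s_{n-1}\le e^\eta s_n$ for all $n\ge1$. Assume this at all indices below $n$. On $\{T=n\}$ there are $k$ and $m<n$ with $Z_k(m,n)\ge b$. The event $\{T>m\}$ is independent of the observations after $m$. We treat the indices $m\ge n-N$ together, by Ville's inequality, and the others one at a time:
\begin{align*}
s_{n-1}-s_n&\le Ks_{(n-N)^+}e^{-b}+K\sum_{N<t\le n}s_{n-t}e^{-c_0t}\\
&\le s_{n-1}\Big(Ke^{\eta N}e^{-b}+K\sum_{t>N}e^{(\eta-c_0)t}\Big)\le2Ke^{-b}s_{n-1}.
\end{align*}
Thus $s_n\ge(1-\eta/2)s_{n-1}\ge e^{-\eta}s_{n-1}$. This completes the induction and proves \eqref{eq:hazard}.

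It follows that, if $m\le\nu$ and the event $E$ depends only on the observations after $m$, then
\begin{equation}\label{eq:decouple}
\Pro_{\nu,j}(E\mid T>\nu)\le\frac{s_m}{s_\nu}\Pro_{\nu,j}(E)\le e^{\eta(\nu-m)}\Pro_{\nu,j}(E).
\end{equation}
The same holds under $\Pro_\infty$. Let $G_\nu$ be the event that $Z_k(m,\nu)\le0$ for all $k$ and all $0\le m<\nu-N$. By \eqref{eq:decouple},
\begin{equation}\label{eq:G}
\Pro_\infty(G_\nu^c\mid T>\nu)\le K\sum_{t>N}e^{(\eta-c_0)t}\le e^{-2b}.
\end{equation}
Let $0<z\le b$. On $G_\nu$, the event $Y_i(\nu)\ge z$ requires $Z_i(m,\nu)\ge z$ for some $m\ge\nu-N$. Its conditional probability is therefore at most $e^{\eta N}e^{-z}+e^{-2b}\le(1+\eps_b)e^{-z}$. For $z\le 0$, \eqref{eq:tail} is trivial.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:kappa}}\label{app:kappa}

The function $\Psi=\Psi_{ij}$ is log-convex. By H\"older's inequality, $\Psi\le1$ on the triangle $x,y\ge0$, $x+y\le1$, and $\Psi(\frac12,\frac12)<1$. Since $\Exp_i[\ell_k]=I_i-I_{ik}$, Jensen's inequality under $\Pro_i$ gives
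\begin{equation}\label{eq:jensen}
\log\Psi(x,y)\ge(x+y-1)I_i-yI_{ij},\qquad x,y\in\bR.
\end{equation}

(i) In the same way, $\log\Exp_\infty[e^{\xi_{\theta,u}}]\ge(\theta-1-\sum_ku_k)I_i$. Hence $\kappa^*_{ij}\le1$. Clearly $\kappa_{ij}\ge0$, and $\kappa_{ij}(\cK)$ increases with $\cK$.

For $\cK=\{j\}$, the constraints in \eqref{eq:kappaK} read $\Psi(\theta,-u)\le1$ and $\Psi(\theta,1-v)\le1$. If $(x,y)$ is feasible in \eqref{eq:kappa}, then $(\theta,u,v)=(x,0,1-y)$ satisfies them, so $\kappa_{ij}(\{j\})\ge\kappa_{ij}$.

Conversely, let $(\theta,u,v)$ be feasible with $\theta>u\vee v$, and put $x=\theta$, $y=1-v$. Then $x+y>1$, so \eqref{eq:jensen} forces $y>0$. Convexity between $(x,-u)$ and $(x,y)$ gives $\Psi(x,0)\le1$, and \eqref{eq:jensen} then gives $x\le1$. Thus $\theta-u\vee v\le x+y-1\le\kappa_{ij}$.

(ii) This is immediate from \eqref{eq:kappa}.

(iii) Necessity is clear. If $\Psi(x,y)<\infty$ with $x+y>1$, consider the segment from $(\frac12,\frac12)$ to $(x,y)$. By convexity, its points close to $(\frac12,\frac12)$ are feasible.

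(iv) At a maximizer, \eqref{eq:jensen} gives $\kappa_{ij}I_i\le yI_{ij}\le I_{ij}$. Suppose $\kappa_{ij}=I_{ij}/I_i<1$. Then $y=1$, $0<x<1$, $\Psi(x,1)=1$, and equality holds in Jensen's inequality. This means that $g_j=g_i^{1-x}f^x$ almost everywhere. But the right side has integral less than $1$, by H\"older's inequality.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:exp}}\label{app:exp}

\textbf{Proof of (i).} The middle expression in \eqref{eq:upper} is continuous and decreasing in $\kappa$, and exceeds $1$ at $\kappa=0$. So it suffices to take $\kappa=\theta-\sum_k(u_k\vee v_k)>0$, where $(\theta,u,v)$ is feasible in \eqref{eq:kappaK} for $\cK=\cI\setminus\{i\}$.

On $\{\sigma>\nu,\widehat\sigma=i\}$, let $w=Y_i(\sigma)\ge b$, and let $m$ be the last zero of $Y_i$ before $\sigma$. Then $Z_i(m,\sigma)=w$, and $X_t\in\bS_+$ for $m<t\le\sigma$. By the definitions of $\sigma$ and $\widehat\sigma$, every window sum of every $\ell_k$ up to time $\sigma$ is at most $w$.

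If $m\ge\nu$, it follows that $\sum_{m<t\le\sigma}\xi_{\theta,v}(X_t)\ge\kappa w\ge\kappa b$. If $m<\nu$, then
\begin{align*}
u_kZ_k(m,\nu)+v_kZ_k(\nu,\sigma)
&=(u_k\wedge v_k)Z_k(m,\sigma)+(u_k-v_k)^+Z_k(m,\nu)+(v_k-u_k)^+Z_k(\nu,\sigma)\\
&\le(u_k\vee v_k)w,
\end{align*}
and therefore
\[
\sum_{m<t\le\nu}\xi_{\theta,u}(X_t)+\sum_{\nu<t\le\sigma}\xi_{\theta,v}(X_t)\ge\kappa b.
\]
In this case $Z_i(m,\nu)>0$, so $m\ge\nu-N$ on $G_\nu$. Define
\[
U=\max_{(\nu-N)^+\le m\le\nu}\ \sum_{m<t\le\nu}\xi_{\theta,u}(X_t),\qquad
M_m=\sup_{n\ge m}\sum_{m<t\le n}\xi_{\theta,v}(X_t).
\]
We have shown that $\{\sigma>\nu,\widehat\sigma=i\}$ is contained in
\[
G_\nu^c\ \cup\ \{U+M_\nu\ge\kappa b\}\ \cup\ \bigcup_{m>\nu}\{\sigma>m,\ M_m\ge\kappa b\}.
\]

Under $\Pro_{\nu,j}$, the variables $U$ and $M_\nu$ are independent. By Ville's inequality each is stochastically dominated by a standard exponential variable. By \eqref{eq:decouple}, the second event thus has conditional probability at most $e^{\eta N}(1+\kappa b)e^{-\kappa b}$. As $M_m$ is independent of $\cF_m$, the last union has conditional probability at most
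\[
\Exp_{\nu,j}[\sigma-\nu\mid\sigma>\nu]\,e^{-\kappa b}\le\Exp_j[\sigma_j]\,e^{-\kappa b}.
\]
Adding \eqref{eq:G} and using $\kappa\le1$ gives \eqref{eq:upper}.

\textbf{Proof of (ii).} The upper bounds follow from (i) and $\cE_j\le\sum_{i\ne j}\cE_{ij}$. For the lower bounds, fix $\cK$ with $j\in\cK\subseteq\cI\setminus\{i\}$ and write $\kappa=\kappa_{ij}(\cK)$. We show that, for small $\eps>0$ and large $b$, there is a $\nu$ with
\begin{equation}\label{eq:lower}
\Pro_{\nu,j}\Big(\sigma>\nu,\ \sigma_i<\min_{k\in\cK}\sigma_k\Big)\ge\tfrac12e^{-(\kappa+\eps)b}.
\end{equation}
The event implies $\widehat\sigma=i$ if $\cK=\cI\setminus\{i\}$, and it implies $\widehat\sigma\ne j$ if $\cK=\{j\}$. So \eqref{eq:lower} and Lemma~\ref{lem:kappa}(i) complete the proof.

\textit{Step 1: a dual problem.} Let $\bS_R=\{\max_k|\ell_k|\le R\}$. Let $\mathcal M$ be the convex cone of measures that have a bounded density with respect to $f\,d\lambda$ and are supported on some $\bS_R$. Write $\pi(\ell)=\int\ell\,d\pi$ and $|\pi|=\pi(1)$. For $g\in\{f,g_j\}$, let $\KL(\pi\|g)$ be $|\pi|$ times the Kullback-Leibler divergence of $\pi/|\pi|$ from $g$, with $\KL(0\|g)=0$. This functional is finite, non-negative, convex and positively homogeneous on $\mathcal M$.

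Let $V$ be the infimum of $\KL(\pi_1\|f)+\KL(\pi_2\|g_j)$ over $\pi_1,\pi_2\in\mathcal M$ subject to
\begin{equation}\label{eq:primal}
(\pi_1+\pi_2)(\ell_i)\ge1,\qquad
\pi_1(\ell_k)\le1,\quad\pi_2(\ell_k)\le1,\quad(\pi_1+\pi_2)(\ell_k)\le1\quad(k\in\cK).
\end{equation}
All these inequalities are strict for $\pi_2=0$ and $d\pi_1=s\,g_i1_{\bS_R}d\lambda$, if $s$ is slightly larger than $1/I_i$ and $R$ is large. This is because $\Exp_i[\ell_k]<I_i$.

A convex program with finite value and a strictly feasible point has non-negative Lagrange multipliers for which the infimum of the Lagrangian equals the value \cite[Sec.~8.3, Thm.~1]{luenberger}. Call the multipliers $\theta,a_k,a_k',a_k''$, in the order of \eqref{eq:primal}, and put $u=a+a''$, $v=a'+a''$. Then
\[
V=\theta-\sum_k(a_k+a_k'+a_k'')
+\inf_{\pi_1}\big[\KL(\pi_1\|f)-\pi_1(\xi_{\theta,u})\big]
+\inf_{\pi_2}\big[\KL(\pi_2\|g_j)-\pi_2(\xi_{\theta,v})\big].
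\]
By homogeneity each infimum is $0$ or $-\infty$, so both are $0$. For $d\pi_1=e^{\xi_{\theta,u}}f1_{\bS_R}d\lambda$ the first bracket equals $-|\pi_1|\log|\pi_1|$, so $|\pi_1|\le1$. Letting $R\to\infty$ gives $\Exp_\infty[e^{\xi_{\theta,u}}]\le1$. Similarly $\Exp_j[e^{\xi_{\theta,v}}]\le1$. Since $a_k+a_k'+a_k''\ge u_k\vee v_k$, we conclude that $V\le\kappa$.

\textit{Step 2: the case $\kappa<1$.} Let $\kappa+\eps<1$. Mixing a nearly optimal pair with the strictly feasible one, we obtain $\pi_1,\pi_2$ that satisfy \eqref{eq:primal} strictly and have cost below $\kappa+\eps$. For every $k\in\cI$, Jensen's inequality and $\Exp_\infty[e^{\ell_k}]=1$ give $\pi_1(\ell_k)\le\KL(\pi_1\|f)<1$.

Set $\nu=\lfloor|\pi_1|b\rfloor$ and $n=\nu+\lfloor|\pi_2|b\rfloor$. Draw the first $\nu$ observations from $\pi_1/|\pi_1|$ and the next $n-\nu$ from $\pi_2/|\pi_2|$, omitting a phase of mass zero. By the strong law, every window sum of $\ell_k$ is then $b\,[s\pi_1(\ell_k)+t\pi_2(\ell_k)]+o(b)$, uniformly, where $s,t\in[0,1]$ are the fractions of the two phases that the window covers. Hence, with probability tending to one,
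\[
\sigma>\nu,\qquad Z_i(n)\ge b,\qquad\sigma_k>n\ \text{ for all }k\in\cK,
\]
and the log-likelihood ratio of this law against $\Pro_{\nu,j}$ on $\cF_n$ is at most $(\kappa+\eps)b$. A change of measure gives \eqref{eq:lower}.

\textit{Step 3: the case $\kappa=1$.} Take $\nu=\lfloor(1-\delta)b/I_i\rfloor$ and $n=\lfloor(1+\delta)b/I_i\rfloor$, and draw all observations from $g_i$. For small $\delta>0$, the events displayed in Step~2 again have probability tending to one. The log-likelihood ratio is $(1-\delta+2\delta I_{ij}/I_i)b+o(b)$. Taking $\delta$ small gives \eqref{eq:lower}.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:order}}\label{app:order}

Fix a regular pair and drop the subscripts from $\Psi,\rho,\kappa,\omega$. Let
\[
T_k(t)=\inf\{n\ge1:Z_k(n)\ge t\},\qquad S(m,n)=xZ_i(m,n)-(1-y)Z_j(m,n),\qquad S(n)=S(0,n).
\]
When $\Psi(x,y)=1$, $e^{S(n)}$ is the likelihood ratio of $Q$ against $\Pro_j$ on $\cF_n$.

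Besides the strong law, we use the following standard facts \cite{gut} about a random walk with finite positive mean. Its overshoots over positive levels form a tight family. Its expected number of visits to a unit interval is bounded, uniformly in the interval. It stays positive forever with positive probability.

We also use the Anscombe-R\'enyi central limit theorem \cite{gut,renyi}. Let $V$ be a centered walk with finite positive variance, and let $T(t)/t$ converge in probability to a positive constant. Then $V(T(t))/\sqrt t$ has a non-degenerate centered normal limit, also conditionally on any fixed event of positive probability.

\subsection{Three Lemmas}

\begin{lemma}\label{lem:kkt}
If $\Psi(x,y)=1$, then $\mu_i,\mu_j>0$. Moreover, $x<1$ implies $\mu_i\ge\mu_j$, and $y<1$ implies $\mu_j\ge\mu_i$.
\end{lemma}
\begin{IEEEproof}
Since $x+y>1$, both $x$ and $y$ are positive. The divergences of the tilted density from $g_j$ and from $g_i$ are $x\mu_i-(1-y)\mu_j$ and $y\mu_j-(1-x)\mu_i$. Their average with weights $y$ and $1-y$ is $\kappa\mu_i$. For $y<1$ it is positive because $g_i\ne g_j$. For $y=1$ it is positive because $\ell_i$ does not vanish almost everywhere on $\bS_+$. By symmetry, $\mu_j>0$.

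Under (R2), the gradient of $\Psi$ at $(x,y)$ is $(\mu_i,\mu_j)$. If $x<1$ and $\mu_i<\mu_j$, then $\Psi(x+t,y-t)<1$ for small $t>0$. A further small increase of the first coordinate contradicts maximality. The last claim is symmetric.
\end{IEEEproof}

The next lemma is a standard type of Green function estimate. We prove it by the smoothing method of \cite{stone}, so that no lattice or non-lattice assumption is needed.

\begin{lemma}\label{lem:green}
Let $R_n$ be a random walk in $\bR^2$ whose step has finite second moments, mean $(\mu,0)$ with $\mu>0$, and a second coordinate that is not almost surely zero. Let $G(B)=\sum_{n\ge0}\Pro(R_n\in B)$. There is an $L\ge1$ such that
\begin{align}
G([t,t+1]\times[w,w+1])&\le C(1+t)^{-1/2}&&\text{for }t\ge0,\ w\in\bR,\label{eq:Gup}\\
G([t,t+L]\times[w,w+L])&\ge c\,t^{-1/2}&&\text{for large $t$ and }|w|\le\sqrt t.\label{eq:Glow}
\end{align}
\end{lemma}
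\begin{IEEEproof}
Replacing each step by zero with probability $1/2$ doubles $G$. It also makes the covariance non-singular, because the step is not supported on a line through the origin. So we assume that the covariance is non-singular.

The characteristic function of the step then has modulus at most $e^{-c|u|^2}$ on a ball around the origin. Let $\chi$ be a Schwartz probability density with $\chi(0)>0$ and Fourier transform supported in this ball. By Fourier inversion and dominated convergence,
\[
n\,\Exp[\chi(z-R_n)]-\phi\big((z-\Exp R_n)/\sqrt n\big)\to0\quad\text{uniformly in }z,
\]
where $\phi$ is a Gaussian density. Hence every unit square has probability at most $C/n$. By this bound and the decay of $\chi$, the contribution to $n\Exp[\chi(z-R_n)]$ from outside the square of side $L$ centered at $z$ tends to zero as $L\to\infty$, uniformly in $n$ and $z$. So, for large $L$, that square has probability at least $c/n$ when $n$ is large and $|z-\Exp R_n|\le3\sqrt{\mu n}$. Summing over $|n\mu-t|\le\sqrt t$ gives \eqref{eq:Glow}.

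For \eqref{eq:Gup} we may assume $t\ge4$. The terms with $|n\mu-t|\le\sqrt t$ contribute $O(t^{-1/2})$. Let $r=|n\mu-t|>\sqrt t$. If $R_n$ lies in the square, then one half of the walk deviates from its mean by at least $r/4$. This has probability at most $Cn/r^2$. Given that half, the other must land in a prescribed unit square, which has probability at most $C/n$. (For $n=1$, Chebyshev's inequality suffices.) The term is thus at most $C/r^2$, and these terms sum to $O(t^{-1/2})$.
\end{IEEEproof}

\begin{lemma}\label{lem:head}
Suppose $\Exp_i[\ell_j]<0$, and let $\nu=\lceil2b/I_i\rceil$. There is an $L\ge1$ such that, for large $b$ and all $z\in[1,b-3L]$,
\[
\Pro_\infty\big(\sigma>\nu,\ z\le Y_i(\nu)\le z+2L,\ Y_j(\nu)\le2L\big)\ge c\,e^{-z}.
\]
\end{lemma}
\begin{IEEEproof}
Reverse the order of $X_1,\ldots,X_\nu$. This preserves $\{\sigma>\nu\}$ and turns $Y_k(\nu)$ into $\max_{0\le n\le\nu}Z_k(n)$. Let $T=T_i(z)$. Let $F$ be the event that $T\le\nu$, that $Z_i(T)\le z+L$, and that for all $n\le T$,
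\[
Z_i(n)>-L,\qquad Z_j(n)\le L,\qquad Y_k(n)<b-L\quad(k\ne i).
\]
On $F$ we also have $Y_i(n)<z+2L\le b-L$ for $n\le T$.

Under $\Pro_i$, the walk $Z_i$ has drift $I_i$, all other $Z_k$ have smaller drifts, and $Z_j$ has negative drift. Also $T\le T_i(b)\sim b/I_i$. So $\Pro_i(F)\ge1/2$, uniformly in $z$, if $L$ and then $b$ are large. Hence $\Pro_\infty(F)\ge e^{-z-L}/2$.

Independently of $F$, the following has $\Pro_\infty$-probability at least $1-Ke^{-L}-K\nu e^{-b}\ge1/2$: for all $k$ and $n\ge T$ we have $Z_k(T,n)\le L$, and no window sum within the $\nu$ steps after $T$ reaches $b$. Together with $F$, this implies the reversed event.
\end{IEEEproof}

\subsection{Upper Bounds}
Condition on $\sigma>\nu$. Let $H=Y_i(\nu)\in[0,b)$, which obeys \eqref{eq:tail}. Renumber the post-change observations as $X_1,X_2,\ldots$. They have law $\Pro_j$ and are independent of $H$. If $\widehat\sigma=i$, then either $A_0$ occurs, or $A_m$ occurs for some $1\le m<\sigma-\nu$, where
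\[
A_0=\{\exists n\ge1:H+Z_i(n)\ge b\vee Z_j(n)\},\qquad
A_m=\{\exists n>m:Z_i(m,n)\ge b\vee Z_j(n)\}.
\]
On $A_0$ we have $S(n)\ge\kappa b-xH$, and on $A_m$ we have $S(m,n)\ge\kappa b+(1-y)Z_j(m)$, at the relevant $n$. Since $\Exp_j[e^{-(1-y)\ell_j}]=\Psi(0,y)$, Ville's inequality gives
\begin{equation}\label{eq:Am}
\Pro(A_0)\le e^{-\kappa b}\,\Exp[e^{xH}],\qquad\Pro(A_m)\le e^{-\kappa b}\,\Psi(0,y)^m.
\end{equation}
These bounds hold at any feasible point of \eqref{eq:kappa} with $x+y\ge1$, if $\kappa$ is replaced by $x+y-1$. Note that $\Psi(0,y)<1$ for $0<y<1$. The two cases with $\omega=1$ are covered by \eqref{eq:upper}, and four cases remain.

\textit{Case $\rho<1$.} Let $M=\sup_{n\ge0}Z_i(n)$. Conditioning on $M$ and using \eqref{eq:tail}, we get
\begin{equation}\label{eq:rholess}
\cE_{ij}(b)\le(1+\eps_b)\,\Exp_j[e^M]\,e^{-b}+\Exp_j[\sigma_j]\,\Pro_j(M\ge b).
\end{equation}
Here $\Exp_j[e^M]\le\sum_{n\ge0}\rho^n<\infty$ and
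\[
\Exp_j[Me^M]\le\sum_{n\ge1}n\rho^{n-1}\,\Exp_j[\ell_i^+e^{\ell_i}]<\infty.
\]
So the last term in \eqref{eq:rholess} is $o(e^{-b})$. This argument also applies whenever there is a root $r>1$, and then $\Exp_j[e^M]\le r/(r-1)$ by Ville's inequality.

\textit{Case $x<1=y$, $\mu_i=\mu_j$.} By Taylor's theorem and $\mu_i>0$, the point $(x+t-Ct^2,1-t)$ is feasible for a suitable $C$ and all small $t>0$. Apply \eqref{eq:Am} at this point with $t=b^{-1/2}$. The exponent is $\kappa-C/b$. The expectation involving $H$ stays bounded, because $x<1$. By log-convexity, $\Psi(0,1-t)\le\Psi(0,\frac12)^{2t}\le e^{-ct}$. Summing over $m$ gives $O(b^{1/2}e^{-\kappa b})$.

\textit{Case $y<1=x$.} Here $\kappa=y$, and $\sum_{m\ge1}\Pro(A_m)=O(e^{-yb})$ by \eqref{eq:Am}. For $A_0$, condition on the post-change data and use \eqref{eq:tail}:
\begin{align*}
\Pro(A_0)&\le C\sum_n\Exp_j\big[e^{Z_i(n)-b\vee Z_j(n)}\big]
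=C\sum_n\Exp_Q\big[e^{(1-y)Z_j(n)-b\vee Z_j(n)}\big]\\
&\le Ce^{-yb}\sum_n\Exp_Q\big[e^{-(y\wedge(1-y))|Z_j(n)-b|}\big].
\end{align*}
The last sum is bounded, because $\mu_j>0$.

\textit{Case $x,y<1$.} By Lemma~\ref{lem:kkt}, $\mu_i=\mu_j>0$. So Lemma~\ref{lem:green} applies under $Q$ to both $(Z_i,Z_{ij})$ and $(Z_j,Z_{ij})$. For $h_1\in[0,b]$ and $h_2\in\bR$, let
\[
U_n=h_1+Z_i(n)-b,\qquad V_n=h_1-h_2+Z_{ij}(n).
\]
Then $S(n)=\kappa b-xh_1+(1-y)h_2+\kappa U_n+(1-y)V_n$. We change measure to $Q$, split the positive quadrant into unit squares, and apply \eqref{eq:Gup}:
\[
\sum_n\Pro_j(U_n\ge0,\ V_n\ge0)\le C(1+b-h_1)^{-1/2}\,e^{-\kappa b+xh_1-(1-y)h_2}.
\]
For $A_0$, take $(h_1,h_2)=(H,0)$ and use $(1+b-H)(1+H)\ge b$. Since $x<1$, $\Exp[(1+H)^{1/2}e^{xH}]$ is bounded by \eqref{eq:tail}. For $A_m$, take $(h_1,h_2)=(0,Z_j(m))$, which yields the summable factor $\Psi(0,y)^m$. The total is $O(b^{-1/2}e^{-\kappa b})$.

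\subsection{Lower Bounds}
Since $\sigma_i<\sigma_j$ implies $\widehat\sigma\ne j$, it suffices to bound $\Pro_{\nu,j}(\sigma>\nu,\sigma_i<\sigma_j)$ from below for one $\nu$.

\textit{Case $x=1$.} We have $\Exp_i[e^{y\ell_j}]=\Psi(1,y)\le1$ with $y>0$, and $\ell_j$ is not almost surely zero. So $\Exp_i[\ell_j]<0$, and we take $\nu$ and $L$ from Lemma~\ref{lem:head}. Let $z$ range over the multiples of $3L$ in $[1,b-3L]$, so that the events in that lemma are disjoint. Let $B(z)$ be the event that, for some $n$, $Z_i(n)\ge b-z$ and $\max_{t\le n}Y_j(t)<b-2L$. If the post-change data satisfy $B(z)$, a head start as in the lemma leads to $\sigma_i<\sigma_j$. Hence
\begin{equation}\label{eq:headsum}
\cE_j(b)\ge c\sum_ze^{-z}\,\Pro_j(B(z)).
\end{equation}

If $\rho<1$, keep only the largest $z$, for which $b-z<6L$. Since $\Pro_j(\ell_i>0)>0$, we have $\Pro_j(B(z))\ge c$. This gives $ce^{-b}$.

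If $\rho=1$, fix $\delta\in(0,1)$ with $\delta\mu_j<\mu_i$, and let $z\ge(1-\delta)b$. For large $L'$ and $b$, with $Q$-probability at least $1/2$, the overshoot at $T_i(b-z)$ is at most $L'$ and $Y_j$ stays below $b-2L$ until then. So $\Pro_j(B(z))\ge ce^{-(b-z)}$. The number of such $z$ is of order $b$, which gives $cbe^{-b}$.

If $y<1$, let $T=T_j(b-2L-2L'-1)$. Let $F$ be the event that the overshoot at $T$ is at most $L'$, that $\min_{n\le T}Z_j(n)\ge-L'$, and that $6L\le Z_i(T)<b$. For large $L'$, we have $Q(F)\ge c$. Indeed, $Z_i(T)/b\to\mu_i/\mu_j\in(0,1]$, and if $\mu_i=\mu_j$, then $Q(Z_{ij}(T)\le0)\to1/2$. On $F$, the statistic $Y_j$ stays below $b-2L$ up to $T$. So $B(z)$ occurs for a grid point $z<b-Z_i(T)+3L$. The sum in \eqref{eq:headsum} is therefore at least
\[
\Exp_j\big[e^{Z_i(T)-b-3L};F\big]=e^{-b-3L}\,\Exp_Q\big[e^{(1-y)Z_j(T)};F\big]\ge ce^{-yb}.
\]

\textit{Case $x<1=y$.} Take $\nu=0$. If $\mu_i>\mu_j$, let $w=\delta b$ with $0<\delta<1-\mu_j/\mu_i$. If $\mu_i=\mu_j$, let $w=\sqrt b$. With $T=T_i(b)$, let $F$ be the event that
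\[
Z_i(n)>0\ \text{ for }1\le n\le T,\qquad Z_i(T)\le b+L,\qquad\max_{n\le T}Y_j(n)<b-w.
\]
We claim that $Q(F)\ge c$ for large $L$. If $\mu_i>\mu_j$, the last condition has probability tending to one. If $\mu_i=\mu_j$, note that $Z_j$ has positive drift and exponential moments under $Q$. Its largest drop before $T$ is thus $O(\log b)$ in probability, so
\[
\max_{n\le T}Y_j(n)=b-Z_{ij}(T)+o(\sqrt b)\quad\text{in probability}.
\]
The claim follows from the central limit theorem for $Z_{ij}(T)$, conditionally on $Z_i$ staying positive forever. Consequently $\Pro_j(F)\ge ce^{-xb}$.

Under $\Pro_j$, the walk $Z_i$ has negative drift, since $\Exp_j[e^{x\ell_i}]=1$. So $\Pro_j(Y_i(m)=0)\ge\Pro_j(\sup_nZ_i(n)\le0)>0$. By the strong law, uniformly in $m\le w/(2I_j)$, the event
\[
Y_i(m)=0,\qquad\max_{t\le m}\big(Y_i(t)\vee Y_j(t)\big)\le w
\]
has probability at least $c$. If it occurs and the data after $m$ satisfy $F$, then $\sigma_i<\sigma_j$, and $m$ is the last zero of $Y_i$ before $\sigma_i$. These events are therefore disjoint for different $m$. Summing gives $cwe^{-xb}$, which is the required bound since $\kappa=x$.

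\textit{Case $x,y<1$.} Take $\nu=0$, and apply Lemma~\ref{lem:green} to $(Z_j,Z_{ij})$ under $Q$. For a constant $R$, let $w=2R+L+1$ and $B=[b-w,b-w+L]\times[w,w+L]$. Call $n$ \textit{good} if $(Z_j(n),Z_{ij}(n))\in B$ and
\[
Z_j(m)\ge-R\quad\text{and}\quad Z_j(m,n)\ge-R\qquad\text{for all }m\le n.
\]
At a good time $Z_i(n)\ge b$, while every window sum of $\ell_j$ up to $n$ is at most $b-1$. Hence $\sigma_i<\sigma_j$.

Let $\mathcal G$ be the number of good times. Apply the strong Markov property at the first passage of $Z_j$ below $-R$, and then \eqref{eq:Gup}. This shows that the expected number of visits to $B$ that violate the first inequality is at most $C\,Q(\inf_nZ_j(n)<-R)\,b^{-1/2}$ for large $b$, with $C$ independent of $R$. Reversing $X_1,\ldots,X_n$ for each $n$ gives the same bound for the second inequality. By \eqref{eq:Glow}, we can fix $R$ so that $\Exp_Q[\mathcal G]\ge cb^{-1/2}$.

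At a good time, $S(n)=\kappa Z_j(n)+xZ_{ij}(n)\le\kappa b+w+L$. So $\Exp_j[\mathcal G]\ge cb^{-1/2}e^{-\kappa b}$. Finally, $\Exp_j[\mathcal G]\le C\,\Pro_j(\mathcal G\ge1)$, because after the first good time $Z_j$ makes a bounded expected number of visits to an interval of length $L$. This proves the lower bound.

The last assertion of the theorem follows from the two bounds, with \eqref{eq:upper} applied to the indices $i\notin\cI_j$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

\textbf{Delay.} The recursions for $Y_i$ and $W_{ij}$ are monotone in their initial values, which are non-negative. So $\cJ_i[\tau]\le\Exp_i[\tau_i]$. Under $\Pro_i$ we have $Y_i(n)\ge Z_i(n)$ and, by induction on $n$,
\[
W_{ij}(n)\ge\min_{0\le m\le n}\big[Z_i(m)+Z_{ij}(m,n)\big].
\]
Fix $\eps\in(0,1)$. Each $\ell\in\{\ell_i,\ell_{ij}:j\neq i\}$ has a positive mean and satisfies $\Exp_i[e^{-\ell}]\le1$. Hence there are $t>0$ and $q<1$ such that $\Exp_i[\exp\{-t(\ell-(1-\eps)\Exp_i[\ell])\}]\le q$ for all of them. By Chernoff's bound and a union bound,
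\[
\Pro_i(\tau_i>n)\le K(n+1)q^n\qquad\text{whenever}\quad(1-\eps)n\ge(b/I_i)\vee(h/\bar I_i).
\]
Therefore
\begin{equation}\label{eq:delay}
\cJ_i[\tau]\le\Exp_i[\tau_i]\le\frac1{1-\eps}\Big(\frac b{I_i}\vee\frac h{\bar I_i}\Big)+C_\eps.
\end{equation}
For the stated thresholds, this is at most $1+o(1)$ times the right side of \eqref{eq:opt}, since $\eps$ is arbitrary.

\textbf{Error control.} Theorem~\ref{thm:tail} applies to $\tau$ and gives $\Exp_\infty[\tau]\ge e^b/(2K)\ge1/\alpha$. Let $M_m=\sup_{n\ge m}Z_{ij}(m,n)$. For $m\ge\nu$, Ville's inequality gives $\Pro_{\nu,j}(M_m\ge z\mid\cF_m)\le e^{-z}$. By \eqref{eq:W}, for $n>\nu$,
\[
W_{ij}(n)\le\big[Y_i(\nu)+Z_{ij}(\nu,n)\big]\vee\max_{\nu<m\le n}Z_{ij}(m,n).
\]
So on $\{\tau>\nu,\widehat\tau=i\}$, either $Y_i(\nu)+M_\nu\ge h$, or $M_m\ge h$ for some $m$ with $\nu<m<\tau$. Given $\tau>\nu$, \eqref{eq:tail} bounds the probability of the first event by
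\[
(1+\eps_b)e^{-h}\,\Exp_{\nu,j}[e^{M_\nu\wedge h}]\le(1+\eps_b)(1+h)e^{-h}.
\]
The second has conditional probability at most $\cJ_j[\tau]e^{-h}$. Thus
\[
\sup_\nu\Pro_{\nu,j}(\widehat\tau\ne j\mid\tau>\nu)\le(K-1)\big[(1+\eps_b)(1+h)+\cJ_j[\tau]\big]e^{-h}.
\]
By \eqref{eq:delay} and the choice of $h$, this is at most $C\beta/|\log(\alpha\beta)|$. It is therefore at most $\beta$ for small $\alpha,\beta$.

\textbf{Lower bound.} In view of \eqref{eq:lorden}, it remains to show that $\Exp_i[T]\ge(1-o(1))|\log\beta|/\bar I_i$, uniformly over $\cC(\alpha,\beta)$. We use a change of measure in the manner of \cite{lai98,lai00}, but allow the competing change point to depend on the time of stopping.

If $\bar I_i=I_{ij}$ for some $j$, set $\nu_t=0$ and $\Xi(t)=Z_{ij}(t)$. Otherwise $\bar I_i=I_i$. We then take any $j\ne i$ and set $\nu_t=t-1$ and $\Xi(t)=Z_i(t)-\ell_j(X_t)$. In both cases $e^{\Xi(t)}$ is the likelihood ratio of $\Pro_i$ against $\Pro_{\nu_t,j}$ on $\cF_t$. Also $\Xi(t)/t\to\bar I_i$ almost surely under $\Pro_i$, since $\Exp_i|\ell_j|<\infty$.

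Fix $\eps\in(0,1)$, and let $n=\lfloor(1-\eps)|\log\beta|/\bar I_i\rfloor$ and $z=(1-\eps/2)|\log\beta|$. Since $\nu_t<t$, the misidentification constraint gives
\[
\Pro_i(T=t,\ D=i,\ \Xi(t)\le z)\le e^z\,\Pro_{\nu_t,j}(T>\nu_t,\ D\ne j)\le\beta^{\eps/2}.
\]
Summing over $t\le n$ and using $\Pro_i(D\ne i)\le\beta$, we obtain
\[
\Pro_i(T\le n)\le\beta+n\beta^{\eps/2}+\Pro_i\Big(\max_{t\le n}\Xi(t)>z\Big).
\]
The right side does not depend on the procedure and tends to zero as $\beta\to0$. Hence $\cJ_i[T]\ge\Exp_i[T]\ge(1-o(1))n$. Letting $\eps\to0$ completes the proof.\hfill$\blacksquare$

\end{document}
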